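# Near-optimal approximation for non-uniform edge-connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Steiner Network with edge duplication, each pair of nodes $u,v$ requires $r_{uv}$ edge-disjoint paths, and an edge may be bought any number of times. The standard approximation ratio is $2$. When all requirements equal $k$, Hershkowitz, Klein, and Zenklusen obtained ratio $1+O(1/k)$ and proved it optimal up to the constant, which later work reduced. We show that, up to a logarithmic factor, uniformity is not needed. If the pairs with $r_{uv}\ge k$ connect all the terminals, then the problem admits ratio $1+O(\log k/k)$, however widely the requirements vary. This covers the classical model of connectivity types and all rooted requirements.

The result follows from an additive bound valid for every instance. One can compute a solution of cost $(1+\varepsilon)\tau+O(\log(1/\varepsilon))\cdot\mathsf{mst}$, where $\tau$ is the Cut-LP value and $\mathsf{mst}$ is the cost of a minimum spanning tree on the terminals. Combined with the strong thin tree theorem, our rounding lemma also shows that every $(a+b+O(\log n))$-edge-connected graph splits into an $a$-edge-connected and a $b$-edge-connected spanning subgraph.

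**Keywords:** Steiner network, edge-connectivity, bicriteria approximation, iterative LP-rounding

## 1 Introduction

This paper studies the following problem.

> **Steiner Network with edge duplication** (SND)
> *Input:* A graph $G=(V,E)$ with edge costs $c\ge0$, and requirements $\{r_{uv}:u,v\in V\}$.
> *Output:* A cheapest multiset of edges that contains $r_{uv}$ edge-disjoint $uv$-paths for all $u,v$.

Let $f(S)=\max\{r_{uv}:u\in S,\ v\notin S\}$, with $f(\emptyset)=f(V)=0$. Let $\delta(S)$ be the set of edges with exactly one end in $S$. The Cut-LP is
$$\tau=\min\{c^Ty:\ y(\delta(S))\ge f(S)\ \ \forall S\subseteq V,\ \ y\ge0\}.\tag{1}$$
Jain [J] rounds (1) with a loss of factor $2$.

Much more is known for $k$-ECSM, the case in which all requirements equal $k$. Pritchard [P] conjectured ratio $1+O(1/k)$, and Karlin, Klein, Oveis Gharan, and Zhang [KKOZ] obtained $1+O(1/\sqrt k)$. Hershkowitz, Klein, and Zenklusen [HKZ] proved the conjecture with ratio $1+10/k$, and showed that some ratio $1+\Omega(1/k)$ is NP-hard to achieve. Nutov and Cohen [NC] reduced the constant to $4$. Kumar and Swamy [KS] and Nutov [N] reduced it to $2$ for even $k$ and to $3$ for odd $k$. For non-uniform requirements these results lose the ratio between the largest and the smallest requirement. We remove this loss.

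A **terminal** is a node of a pair with positive requirement. The **bottleneck** of an instance is the largest $k$ such that the pairs with $r_{uv}\ge k$ form a connected graph on the terminals. For *connectivity types*, $r_{uv}=\min\{r_u,r_v\}$, it is the smallest positive type. For *rooted* requirements it is the smallest positive requirement.

**Theorem 1.** *SND with bottleneck $k\ge2$ admits approximation ratio $1+O(\log k/k)$ w.r.t. the Cut-LP. One can also compute a solution of cost at most $\tau$ that has at least $(1-O(\log k/k))\,r_{uv}$ edge-disjoint $uv$-paths for all $u,v$.*

By the hardness result of [HKZ], the ratio is optimal up to the factor $\log k$ in the error term, unless P = NP.

Theorem 1 comes from an additive bound. Let $n$ be the number of terminals, and let $\mathsf{mst}$ be the cost of a minimum spanning tree on the terminals in the shortest path metric.

**Theorem 2.** *For any SND instance, with rational requirements allowed, and any $0<\varepsilon\le1/2$, a deterministic polynomial time algorithm computes a solution of cost at most*
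$$(1+\varepsilon)\,\tau+O(\log(1/\varepsilon))\cdot\mathsf{mst}.$$
*One can also achieve cost $\tau+O(\log n)\cdot\mathsf{mst}$.*

*Proof of Theorem 1.* The metric version of (1) has an optimal solution $y$ supported on pairs of terminals (see Section 2). Every cut of the terminals has $y$-value at least $k$. By the Tutte–Nash-Williams theorem, $2y/k$ dominates a convex combination of spanning trees, so $\mathsf{mst}\le2\tau/k$. The first claim is now Theorem 2 with $\varepsilon=1/k$.

For the second claim, use the requirements $(1-\eta)r$ with $\eta=C\log k/k$; there is nothing to prove if $\eta\ge1$. The cost is at most $(1+1/k)(1-\eta)\tau+O(\log k/k)\tau$, which is at most $\tau$ for a large constant $C$. ∎

Our rounding lemma also applies to a packing question. DeVos [D] asked whether every $(a+b+2)$-edge-connected graph splits into an $a$-edge-connected and a $b$-edge-connected spanning subgraph. Pritchard [P] proposed statements of this kind as a route to his conjecture. A spanning tree is **$\beta$-thin** if it contains at most a $\beta$ fraction of every cut.

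**Theorem 3.** *There is a constant $C$ such that the following holds. Let $G$ be a $k$-edge-connected graph on $n$ nodes that has an $(\alpha/k)$-thin spanning tree, $\alpha\ge1$. If $a+b\le k-C\alpha\log n$, then $G$ splits into an $a$-edge-connected and a $b$-edge-connected spanning subgraph.*

One can always take $\alpha=\mathrm{poly}(\log\log n)$ [AO], and $\alpha=O(1)$ by the recent preprint [O]. Random splitting loses $O(\sqrt{k\log n})$ instead.

Let us compare our method with that of [HKZ, NC, KS, N]. Those algorithms drop nearly satisfied cuts and then recover uncrossing, using that all tight cuts have about the same value. In SND, a tight cut of a large requirement may cross many dropped cuts of small requirements. We therefore never drop a constraint. Instead we move the ends of fractional edges along a tree, so that they meet at fewer and fewer nodes, and pay with extra copies of the tree. This alone costs $O(\log n)\cdot\mathsf{mst}$.

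To remove the dependence on $n$, we treat the edges by length scale and shorten the tree from one scale to the next. Where the tree branches, bends, or comes close to itself, it can be shortened by a constant fraction, and the saving pays for the copies. Where it is almost straight, we pay only for its deviation from a shortest path (Lemma 6). The payments telescope.

Duplication is essential in Theorem 1. Take terminals $u_1,u_2,u_3$ with pairwise requirement $k$. Add $k$ disjoint triangles $w_1w_2w_3$ of unit cost edges, and join each $w_i$ to $u_i$ by a free edge. Value $1$ on the free edges and $1/2$ on the triangles is feasible and costs $3k/2$. Without duplication, a triangle in which $j$ edges are bought contributes at most $\min\{3,2j\}\le j+1$ to the three cuts that isolate the terminals. So at cost $3k/2$ some pair has connectivity at most $5k/6$.

We mention some further related work. Connectivity types were studied by Goemans and Bertsimas [GB] and by Boyd and Cameron [BC]; their bounds do not tend to $1$ as the requirements grow. For uniform requirements without duplication, the main open question is whether connectivity $k-1$ is attainable at the LP cost; Fu, Klein, and Koh [FKK] settled $k=3$. For the case $b=1$ of the splitting question see [KOY]. Three earlier ideas enter our proofs. The auxiliary edges of Lemma 5 resemble the ghost values of [HKZ]. Its halving scheme follows the standard bound on the discrepancy of a few permutations [B]. Charging non-straight parts of a curve to its length, scale by scale, is in the spirit of Jones' traveling salesman theorem [Jo].

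Section 2 gives the algorithm and derives Theorem 2 from three lemmas, which are proved in Sections 3 and 4. Section 5 proves Theorem 3, and Section 6 lists what remains open.

## 2 The Algorithm

We work in a finite metric space $(U,c)$ that contains the terminals, and extend $f$ to subsets of $U$ by the same formula. A **link** is a pair of nodes; parallel links are allowed. A **network** $y$ assigns non-negative values to links, and its cost is $c(y)$. It is **feasible** if $y(\delta(S))\ge f(S)$ for all $S\subseteq U$. Sets for which equality holds are **tight**.

**Lemma 4** (cf. [J]). *Let $y$ be feasible, and let $F$ be a set of links of positive value that have $a\ge1$ end nodes in total. The incidence vectors of $\delta(S)\cap F$, over all tight $S$, span a space of dimension less than $2a$.*

*Proof.* For any $A,B$, the sum $f(A)+f(B)$ is at most $f(A\cap B)+f(A\cup B)$ or at most $f(A\setminus B)+f(B\setminus A)$. If $A,B$ are tight, the cut identities show that the corresponding two sets are tight and that their vectors have the same sum as those of $A,B$. Jain's uncrossing argument, which does not use integrality, then gives a laminar family of tight sets with the same span. Its sets have at most $2a-1$ distinct non-empty traces on the ends of $F$. ∎

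A walk is a sequence of **positions** joined by **steps**; a node may occupy several positions. We identify a walk with the network that counts its steps. **Rerouting** some value of a link $uv$ along a $uv$-walk $W$ decreases no cut value. Its price per unit is the **defect** $\Delta(W)=c(W)-c(uv)$.

By the triangle inequality, the defects of step-disjoint subwalks of $W$ sum to at most $\Delta(W)$. An inclusion-minimal cover by intervals splits into two disjoint families. Hence:

> **(∗)** Every family of subwalks of $W$ has a subfamily with the same union and total defect at most $2\Delta(W)$.

Let $P$ be a tree with two designated nodes $a,b$. Call $ab$ its **chord**, and $\mathrm{ex}(P)=c(P)-c(ab)$ its **excess**. Let $W(P)$ be an $ab$-walk that traverses the $ab$-path of $P$ once and all other edges of $P$ twice. Then $\Delta(W(P))\le2\,\mathrm{ex}(P)$.

Given some walks, a link is **anchored** if each of its ends is assigned to a position occupied by that node. For a step $s$ and values $x$ on anchored links, the **load** $\ell_s(x)$ is the total value of the links that have exactly one anchor before $s$ on the walk of $s$.

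The next two lemmas hold for every integer $\rho\ge\rho_0(m)$, where $\rho_0(m)=O(\log m)$ and $m\ge2$. All three lemmas are algorithmic and run in polynomial time.

**Lemma 5.** *Let $u+x$ be feasible, where $u$ is a network and $x\in[0,1]^F$. Let the links of $F$ be anchored at no more than $mq$ positions of $q$ walks, whose sum is $W$. For any $w\in\mathbb Q^F$ we can find $z\in[0,1]^F$ with $w^Tz\le w^Tx$ and fewer than $20q$ fractional entries, such that:*

1. *$u+z+\rho W$ is feasible.*
2. *$|\ell_s(z)-\ell_s(x)|\le\rho$ for every step $s$.*
3. *If $\mathbf 1-x$ is feasible for a given second set of requirements, then so is $\mathbf 1-z+\rho W$.*

**Lemma 6.** *Let $u+x$ be feasible, where $u$ is a network and $x\in[0,1]^F$. Let $F$ be anchored at no more than $m$ positions of an $ab$-walk $W$, and let $u$ have value at least $3\rho$ on a link $ab$. We can make $x$ integral, decrease $ab$ by exactly $3\rho$, and add at least $3\rho$ to every step of $W$, so that the network stays feasible and its cost grows by at most $5\rho\Delta(W)$.*

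**Lemma 7.** *Let $K\ge100$, and let $T$ be a tree with $c(T)>3H$ whose edges have length at most $H/100$. Let $x\ge0$ be values on a set $F$ of links of length at most $2H/K$ between distinct nodes of $T$. We can find a tree $T'$ on a subset of these nodes, two families $\mathcal P,\mathcal Q$ of subtrees of $T$, and $F_0\subseteq F$, such that the following hold with $\gamma=c(T)-c(T')$.*

- **(a)** *The edges of $T'$ have length at most $9H$. Every node of $T$ is within $T$-distance $9H$ of a node of $T'$.*
- **(b)** *The members of $\mathcal P$, called **segments**, are edge-disjoint and have length at most $6H$. Each has two designated nodes, and its chord is an edge of $T'$. The members of $\mathcal Q$ have length at most $3H$. Together, $\mathcal P$ and $\mathcal Q$ cover the edges of $T$.*
- **(c)** *$\sum_{P\in\mathcal P}\mathrm{ex}(P)+H|\mathcal Q|=O(\gamma)$. The edges of $T'$ other than the chords of segments have total length $O(\gamma)$.*
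- **(d)** *Every link of $F\setminus F_0$ has both ends in one segment, or both ends in $\bigcup\mathcal Q$. Rerouting $F_0$ along $T$ costs at most $12\,c(x)/K$.*

We now describe the algorithm. Write $\Lambda=\mathsf{mst}$, assume $\Lambda>0$, and fix an integer $K$ with $100\le K\le\max\{100,n\}$.

**Initialization.** Pass to the shortest path metric of $G$. By the parsimonious property [GB], LP (1) with metric costs has an optimal solution in which all non-terminals have degree $0$. Compute an optimal extreme point $y$ of the LP on the terminals. By Lemma 4, it has fewer than $2n$ links. Keep $\lfloor y\rfloor$ and let $x=y-\lfloor y\rfloor$. All distances between terminals are at most $\Lambda$, so
$$c(x)\le\min\{\tau,\,2n\Lambda\}.\tag{2}$$
Round up the links of $x$ of length at most $\Lambda/n$. This costs at most $2\Lambda$.

In the complete graph on the terminals, subdivide the edges of a minimum spanning tree into parts of length at most $\Lambda/(nK)$. Let $T_0$ be the resulting tree and $U$ its set of $O(nK)$ nodes, with the shortest path metric of the subdivided graph.

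A feasible integral network on $U$ yields a solution in $G$ of no larger cost. Reroute its links along shortest paths, and give each subdivided edge the least multiplicity among its parts. This is feasible, since a cut of the terminals extends to $U$ so that it crosses only a least part of each crossing edge. Finally, expand the links into paths of $G$.

**Levels.** The remaining links of $x$ form three classes $j=0,1,2$, which we treat one after another. For class $j$, let $h_t=K^{3t+j-1}\Lambda/n$ for $t\ge0$. Its links of **level $t$** are those with length in $(Kh_t,K^2h_t]$.

We build trees $T_0,T_1,\dots$, where the edges of $T_t$ have length at most $9h_t$. Each tree has its own copies of its edges, initially of value $0$. Let $N_t$ be a maximal set of nodes of $T_t$ with pairwise $T_t$-distance greater than $h_t$. A subtree of length at most $6h_{t+1}$ contains at most $12K^3$ nodes of $N_t$, as one sees by walking around it. Put $\rho=\rho_0(12K^3)=O(\log K)$.

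By (a), every terminal $v$ reaches some $v'\in N_t$ by a walk along $T_0,\dots,T_t$ of length at most $9(h_1+\dots+h_t)+h_t\le11h_t$. To **snap** a link $uv$ of level $t$, reroute it along the walk from $u$ to $u'$, a new link $u'v'$, and the walk from $v'$ to $v$. This costs at most $44h_t\le44\,c(uv)/K$ per unit. The new link has positive length at most $2c(uv)\le2h_{t+1}/K$, and it replaces $uv$ as a link of level $t$.

> **Algorithm 1: Rounding one class**
>
> 1. For $t=0,1,\dots$:
>    - Snap the links of level $t$.
>    - If $c(T_t)\le3h_{t+1}$, set $L=t$, $\mathcal P_L=\emptyset$, $\mathcal Q_L=\{T_L\}$, and go to step 2.
>    - Apply Lemma 7 to $T_t$ and the links of level $t$, with $H=h_{t+1}$, to get $T_{t+1},\mathcal P_t,\mathcal Q_t,F_0$. Reroute $F_0$ along $T_t$.
> 2. For $t=L,L-1,\dots,0$:
>    - **(i)** For each $P\in\mathcal P_t$, apply Lemma 6 to $W(P)$ and the unprocessed links of level $t$ with both ends in $P$. Reroute the fractional part of the value of its chord along $W(P)$.
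>    - **(ii)** For each $Q\in\mathcal Q_t$, take a closed walk that traverses every edge of $Q$ twice. Apply Lemma 5 with $w=c$ to these walks and the remaining links of level $t$. Add $3\rho$ copies of the walks, and round up those links that are still fractional.
>    - **(iii)** If $t<L$, round up the edges of $T_{t+1}$ that are not chords of segments.
> 3. Round up the edges of $T_0$.

In each call of Lemma 5 or 6, every node of $N_t$ that is needed gets one anchor position, and $u$ is the rest of the current network.

*Proof of Theorem 2.* There are no links of level above $L$, since any two terminals are at distance at most $3h_{L+1}+22h_L<Kh_{L+1}$.

We claim that after iteration $t$ of step 2, the network is feasible, the links of level $t$ and the edges of $T_{t+1}$ are integral, and every edge of $T_t$ has value at least $3\rho$. The last property for $t+1$ gives each chord the value that Lemma 6 needs. By (d), steps (i) and (ii) process all links of level $t$. By (b), they add at least $3\rho$ to every edge of $T_t$. Steps (i) and (iii) make the edges of $T_{t+1}$ integral, and these edges are not touched again. This proves the claim, so the output is feasible and integral.

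Now consider the cost. Snapping and rerouting in step 1 cost $O(c(x)/K)$ in total. In iteration $t<L$ of step 2, step (i) costs at most $(5\rho+1)\sum_{P\in\mathcal P_t}2\,\mathrm{ex}(P)$, and step (ii) costs $O(\rho\,h_{t+1}|\mathcal Q_t|)$. By (c), the whole iteration costs
$$O(\rho)\cdot\big(c(T_t)-c(T_{t+1})\big).$$
Iteration $L$ costs $O(\rho)\,c(T_L)$, since each of its links has length at most $c(T_L)$. These terms sum to $O(\rho\Lambda)$, and step 3 costs at most $\Lambda$. Over the three classes, the total cost is
$$\tau+O\big(c(x)/K+\Lambda\log K\big).$$
By (2), the choice $K=\max\{100,n\}$ gives $\tau+O(\log n)\Lambda$. The choice $K=\max\{100,\min\{n,\lceil C/\varepsilon\rceil\}\}$, for a large constant $C$, gives the first bound of the theorem.

There are $O(n^2)$ nodes and $O(\log n)$ levels, and every LP that we solve has a max-flow separation oracle. All these LPs have constraint matrices with entries in $\{0,\pm1\}$. So each of them multiplies the common denominator of the values by an integer of polynomial bit size, and the algorithm runs in polynomial time. ∎

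## 3 Rounding along walks (Lemmas 5 and 6)

*Proof of Lemma 5.* Each link of $F$ has a **proxy**, which is a pair of positions, initially its anchors. Let $\hat z$ denote the values $z$ placed on the proxies. We maintain $z$, a multiset $g$ of steps, and a set $A$ of **active** positions, such that:

- $u+\hat z+g$ is feasible, and in case 3, $\mathbf 1-\hat z+g$ is feasible for the second requirements;
- the proxies of all fractional links have both ends in $A$.

Initially $z=x$, $g=\emptyset$, and $A$ is the set of anchors.

A phase starts by re-optimizing the fractional entries of $z$. Minimize $w^Tz$ subject to the feasibility conditions above, the bounds $0\le z\le1$, and equations that fix every load $\ell_s(\hat z)$ at its current value. Take an optimal extreme point, and let $a=|A|$.

On the links that are still fractional, the tight cuts of each requirement function have rank less than $2a$, by Lemma 4. The equation of a step $s$ depends only on the set of active positions before $s$ on its walk, so these equations have rank at most $a$. Hence fewer than $5a$ links are fractional. If $a\le4q$, we stop.

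Otherwise, fewer than $a/2$ active positions carry $20$ or more ends of fractional proxies. So more than $a/2-q\ge a/4$ active positions carry at most $19$ such ends and are not the first active position of their walk. Choose at least half of them, with no two consecutive in $A$ along a walk. For each chosen position, move its fractional proxy ends to the preceding active position, and delete it from $A$. For each moved end, add to $g$ one copy of the subwalk along which it moved.

A move affects a cut only if this subwalk crosses the cut, and then by at most $1$. Thus the invariants are preserved.

Each phase shrinks $A$ by a factor of at least $8/7$, and makes at most $19$ moves across any step. So the multiplicity $g_s$ of every step $s$ is at most $19\lceil\log_{8/7}m\rceil$, and we may assume $2g_s\le\rho$.

Returning all proxy ends to their anchors decreases a cut value by at most its $g$-value. Hence $u+z+2g$ is feasible, which gives property 1. Property 3 follows in the same way.

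For property 2, note that $\ell_s(\hat z)$ is unchanged by re-optimization, and changes by at most $1$ in each move across $s$. So at the end it is within $g_s$ of $\ell_s(x)$. It is also within $g_s$ of $\ell_s(z)$. ∎

Lemma 5 pays for $\rho$ copies of the whole walk. Lemma 6 pays only for the defect. The point is that cuts crossing the walk once can be preserved exactly, while all other cuts that cross it gain slack when the link $ab$ is rerouted along it.

*Proof of Lemma 6.* For $e\in F$, let $W_e$ be the subwalk between its anchors, and let $\Delta_e=\Delta(W_e)$. Then $\ell_s(x)=\sum_{e:\,s\in W_e}x_e$.

Apply Lemma 5 with $q=1$, $w_e=-\Delta_e$, and $\rho-20$ in place of $\rho$ (we enlarge $\rho_0$ by $20$ to allow this). Round up the fractional entries. We get $z\in\{0,1\}^F$ such that $u+z+\rho W$ is feasible,
$$\sum_e(x_e-z_e)\Delta_e\le0,\qquad\text{and}\qquad d_s:=\ell_s(x)-\ell_s(z)\in[-\rho,\rho]\ \text{ for all }s.$$
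Let $d$ give value $d_s$ to each step $s$, and define
$$y'=u+z+d+3\rho\,(W-ab).$$
We show that $y'$ is feasible. Let $j$ be the number of steps of $W$ that cross a set $S$.

- If $j=0$, no changed link crosses $S$.
- If $j=1$, let $s$ be the crossing step. Then $ab$ crosses $S$, and $e\in F$ crosses $S$ exactly when $s\in W_e$. So $y'(\delta(S))=u(\delta(S))+\ell_s(z)+d_s=(u+x)(\delta(S))$.
- If $j\ge2$, then $W-ab$ has value at least $2j/3$ on $\delta(S)$. Indeed, its value is $2$ if $j=2$, and at least $j-1$ otherwise. So $y'(\delta(S))\ge(f(S)-\rho j)-\rho j+2\rho j=f(S)$.

Since $c(d)=\sum_e(x_e-z_e)\,c(W_e)$, we have
$$c(y')-c(u+x)=\sum_e(x_e-z_e)\Delta_e+3\rho\Delta(W)\le3\rho\Delta(W).$$

It remains to make $d$ non-negative. Apply (∗) to the family $\{W_e:z_e=1\}$, and reroute each selected link $e$ along $W_e$. That is, set $z_e=0$ and add $1$ to $d_s$ for all $s\in W_e$. This keeps feasibility and the identity $d_s=\ell_s(x)-\ell_s(z)$, and it costs at most $2\Delta(W)$. If $d_s<0$ then $\ell_s(z)>0$, so $d_s$ grows by at least $1$. After $\rho$ such rounds we have $d\ge0$, and the total increase in cost is at most $5\rho\Delta(W)$. ∎

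## 4 Shortening the tree (Lemma 7)

Let $d_T$ denote distance in $T$. A link $uv\in F$ is **far** if $d_T(u,v)>H/4$, and **near** otherwise.

Partition the edges of $T$ into subtrees, called **cells**, with lengths in $[H,3H]$. To do so, root $T$ and repeatedly take a lowest node whose subtree has length at least $H$. Cut off some of its branches, of total length in $[H,2H]$. Join the final remainder to the last cell.

A **portal** is a node that lies in at least two cells, and two cells are **neighbors** if they share a portal. The incidence graph of cells and portals is a tree, and all its leaves are cells.

A cell is **plain** if it has exactly two portals and each of them lies in exactly two cells. Suppose that $Q$ and both of its neighbors are plain. These three cells form the **chain** $Z(Q)$, which meets the rest of $T$ only in its two outer portals. We designate the outer portals in $Z(Q)$, and the two portals in $Q$. By the triangle inequality, $\mathrm{ex}(Q)\le\mathrm{ex}(Z(Q))$.

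A cell $Q$ is **bad** if it has one of the following types.

1. $Q$ has no chain.
2. $Q$ has a chain, and $\mathrm{ex}(Z(Q))>H/100$.
3. $Q$ is not of type 1 or 2, and it contains an end of a far link.

Let $N$ be the number of bad cells. **Mark** all bad cells, and all cells in the chains of cells of types 2 and 3. At most $3N$ cells are marked. Every cell that contains an end of a far link is marked.

**Claim 8.** *We can transform $T$ into a tree $T^\circ$ with $c(T)-c(T^\circ)=\Omega(NH)$, by deleting edges and nodes of marked cells and adding at most $N$ links between nodes of marked cells. The added links have length at most $9H$, and each deleted node is within $T$-distance $9H$ of a remaining node of a marked cell.*

*Proof.* Some type has at least $N/3$ cells. We treat only that type.

*Type 1.* Let the incidence tree have $l$ leaves. The degrees of its nodes of degree other than $2$ sum to at most $4l$. A cell of type 1 is within distance $3$ of such a node in the incidence tree, so there are at most $16l$ cells of type 1. Delete all leaf cells, keeping their portals. This saves at least $lH$.

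*Type 2.* A chain shares a cell with at most four other chains. So we can select a fifth of the cells of type 2 whose chains share no cell. Replace each selected chain by its chord. Each replacement saves more than $H/100$.

*Type 3.* For each cell $Q$ of type 3, choose a far link $u_Qv_Q$ with $u_Q\in Q$. Then $v_Q\notin Z(Q)$. Otherwise, a subwalk of $W(Z(Q))$ would give
$$d_T(u_Q,v_Q)\le c(u_Qv_Q)+2\,\mathrm{ex}(Z(Q))\le H/25 .$$
Draw an arc from $Q$ to another cell $Q'$ of type 3 if their chains share a cell or if $v_Q\in Z(Q')$. A node of a chain lies in at most two cells, and hence in at most six chains. So all out-degrees are at most $10$, and we can select at least $1/21$ of the cells of type 3 with no arc between them.

Process the selected cells one by one. When $Q$ is processed, $v_Q$ is still present. Also, $Z(Q)$ is intact and meets the rest of the current tree only in its outer portals. Hence the path from $u_Q$ to $v_Q$ passes through both portals of some neighbor of $Q$. Add the link $u_Qv_Q$, and delete that neighbor except for its portals. The result is a tree, and we save at least $H-2H/K$. ∎

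Next we choose where to cut the unmarked cells.

**Claim 9.** *In every unmarked cell $Q$ we can choose an edge on the path between its portals, with both ends at $T$-distance more than $H/4$ from the portals, such that the following holds. Let $F_0$ consist of the near links whose $T$-path uses a chosen edge. Then rerouting $F_0$ along $T$ costs at most $12\,c(x)/K$.*

*Proof.* We have $\mathrm{ex}(Q)\le H/100$, so the path between the portals of $Q$ has length at least $0.99H$. Call an edge of this path **central** if both its ends are at $T$-distance more than $H/4$ from both portals. The central edges have total length at least $0.99H-2(H/4+H/100)=0.47H$. A near link whose path uses a central edge lies inside $Q$.

Call a link $uv$ inside $Q$ **steep** if $d_T(u,v)>2c(uv)$. A $uv$-subwalk of $W(Q)$ contains the $T$-path of $uv$. If $uv$ is steep, the length of this subwalk is less than twice its defect. By (∗), the paths of the steep links cover edges of total length at most
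$$4\Delta(W(Q))\le8\,\mathrm{ex}(Q)\le0.08H .$$
So the central edges that lie on no such path have total length at least $H/3$.

Pick one of these edges at random, with probability proportional to its length. A near link $e=uv$ that can use it is not steep. It does so with probability at most $3d_T(u,v)/H\le12/K$, and rerouting it costs at most $c(e)x_e$. So the best choice of an edge costs at most $12/K$ times the cost of $x$ inside $Q$. Each link lies inside at most one cell, and the claim follows. ∎

Fix one end of each chosen edge, and call it a **cut node**. Split $T$ at every cut node, separating the chosen edge from the other edges at that node. This divides each unmarked cell into two halves, each containing one portal, and it divides $T$ into edge-disjoint **pieces**.

Let $\mathcal P$ consist of the pieces formed by halves of two neighboring unmarked cells. The designated nodes of such a segment are its two cut nodes. Let $\mathcal Q$ consist of the marked cells and their unmarked neighbors. All neighbors of an unmarked cell are plain, so $|\mathcal Q|\le9N$. Every piece that is not a segment is covered by $\mathcal Q$.

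No node of a segment lies in a marked cell. Hence every segment is a subtree of $T^\circ$ that meets the rest of $T^\circ$ only in its two cut nodes. Obtain $T'$ from $T^\circ$ by replacing every segment by its chord.

Properties (a) and (b) follow from the construction and Claim 8. Next,
$$\gamma=c(T)-c(T^\circ)+\sum_{P\in\mathcal P}\mathrm{ex}(P)=\Omega(NH)+\sum_{P\in\mathcal P}\mathrm{ex}(P).$$
An edge of $T'$ that is not the chord of a segment lies in a member of $\mathcal Q$ or was added in Claim 8. These edges have total length $O(NH)$, which gives (c).

Finally, a far link has both ends in marked cells. The path of a near link outside $F_0$ uses no chosen edge, so it stays in one piece. Together with Claim 9 this gives (d). Lemma 7 is proved, and with it Theorems 1 and 2. ∎

## 5 Splitting a highly connected graph (Theorem 3)

Lemma 5 does not use the metric, so it applies to the edges of $G$. Let $T$ be an $(\alpha/k)$-thin spanning tree, and let $W$ be a closed walk that traverses each edge of $T$ twice. Take an integer $\rho=\Theta(\log n)$ with $\rho\ge\rho_0(n)$, and let $p=4\rho\alpha/k$. If $C$ is large, then $p\le1/3$.

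Independently for each edge, put it in $Z_1$ with probability $p$, in $Z_2$ with probability $p$, and in $F$ otherwise. We use Karger's sampling theorem [K]: if $pk$ is at least a large constant times $\log n$, then with probability greater than $1/2$, a $p$-sample of a $k$-edge-connected graph contains between a $p/2$ and a $3p/2$ fraction of every cut. Choose $\rho$ large enough for this to apply, and fix an outcome that is good for both $Z_1$ and $Z_2$. For every $S$ and $i=1,2$,
$$|\delta(S)\cap Z_i|\ \ge\ \frac{2\rho\alpha}{k}\,|\delta(S)|\ \ge\ 2\rho\,|\delta(S)\cap T|\ =\ \rho\,W(\delta(S)).\tag{3}$$
Moreover, $F$ has edge-connectivity at least $(1-3p)k=k-12\rho\alpha$, which is at least $a+b+40$ for large $C$.

Give every edge of $F$ the value $x_e=(a+20)/(a+b+40)$. Then $x$ is feasible for the uniform requirement $a+20$, and $\mathbf 1-x$ is feasible for the uniform requirement $b+20$. Apply Lemma 5 with $u=0$, $w=0$, and $q=1$. By (3), the network $z+Z_1$ has value at least $a+20$ on every cut, and $\mathbf 1-z+Z_2$ has value at least $b+20$.

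Fewer than $20$ entries of $z$ are fractional. Hence $Z_1\cup\{e:z_e=1\}$ is $a$-edge-connected, and its complement $Z_2\cup\{e:z_e<1\}$ is $b$-edge-connected. ∎

## 6 Concluding remarks

Up to a logarithmic factor, the $1+O(1/k)$ ratio for $k$-ECSM extends to all requirements with bottleneck $k$. Three questions remain open.

First, we do not know whether the factor $\log k$ is necessary. It arises only from the number of phases in Lemma 5. Second, if the pairs with positive requirement form several components, Theorem 2 still holds, but $\mathsf{mst}$ may be much larger than the cost of a Steiner forest. We did not obtain a ratio $1+\tilde O(1/k)$ for such instances, where $k$ is the smallest positive requirement. Third, the loss in Theorem 3 depends on $n$, whereas DeVos asks for a constant.

## References

- [AO] N. Anari and S. Oveis Gharan. Effective-resistance-reducing flows, spectrally thin trees, and asymmetric TSP. FOCS 2015.
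- [B] G. Bohus. On the discrepancy of 3 permutations. *Random Structures & Algorithms* 1, 1990.
- [BC] S. Boyd and A. Cameron. Integrality gap and approximation algorithm for the multi-survivable network design problem. TR-2009-03, University of Ottawa, 2009.
- [D] M. DeVos. Partitioning edge-connectivity. Open Problem Garden.
- [FKK] C.-H. Fu, N. Klein, and Z. K. Koh. From fractional 3-edge-connectivity to 2-edge-connectivity. arXiv:2612.04536.
- [GB] M. X. Goemans and D. J. Bertsimas. Survivable networks, linear programming relaxations and the parsimonious property. *Mathematical Programming* 60, 1993.
- [HKZ] D. E. Hershkowitz, N. Klein, and R. Zenklusen. Ghost value augmentation for $k$-edge-connectivity. STOC 2024.
- [J] K. Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. *Combinatorica* 21, 2001.
- [Jo] P. W. Jones. Rectifiable sets and the traveling salesman problem. *Inventiones Mathematicae* 102, 1990.
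- [K] D. R. Karger. Random sampling in cut, flow, and network design problems. *Mathematics of Operations Research* 24, 1999.
- [KKOZ] A. R. Karlin, N. Klein, S. Oveis Gharan, and X. Zhang. An improved approximation algorithm for the minimum $k$-edge connected multi-subgraph problem. STOC 2022.
- [KOY] N. Klein, N. Olver, and Z. S. Yeoh. Removing spanning trees better than Nash-Williams. arXiv:2612.02321.
- [KS] N. Kumar and C. Swamy. Almost tight additive guarantees for $k$-edge-connectivity. FOCS 2025.
- [N] Z. Nutov. Improved bicriteria approximation for $k$-edge-connectivity. arXiv:2507.10125.
- [NC] Z. Nutov and R. Cohen. Bicriteria approximation for $k$-edge-connectivity. ESA 2025.
- [O] OpenAI. The strong thin tree conjecture. Preprint, github.com/openai/math, September 2026.
- [P] D. Pritchard. $k$-edge-connectivity: approximation and LP relaxation. WAOA 2010.
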